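\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\T{\mathbb T}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\CRS{\operatorname{CRS}}
\newcommand\gr{\operatorname{gr}}

\begin{document}
\title{Characteristic random subgroups of free nilpotent groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
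\maketitle

\begin{abstract}
We classify the ergodic characteristic random subgroups of the free nilpotent group of countably infinite rank and arbitrary class. Each of them is generated by finitely many laws, imposed at places selected by a tower of Haar-random homomorphisms. There are only countably many, each is concentrated on a single orbit of the automorphism group, and each is determined by its support. We also describe the extreme automorphism-invariant positive definite functions on these groups. As an application, every limit of the probabilities with which a fixed word vanishes on finite nilpotent groups of bounded class is rational.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine all characteristic random subgroups of the free nilpotent groups of infinite rank, and we apply the answer to positive definite functions and to word maps on finite groups. The tools are Pontryagin duality, elementary ergodic theory, and an induction on degree modelled on higher order Fourier analysis. We begin with the background.

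For a countable group $G$, let $\Sub(G)\subset\{0,1\}^G$ be the compact space of its subgroups. A {\em characteristic random subgroup} (CRS) of $G$ is an $\Aut(G)$-invariant Borel probability measure on $\Sub(G)$, or a random subgroup with such a law. These measures form a simplex $\CRS(G)$. Its extreme points are called {\em ergodic}, and $\CRS^e(G)$ denotes the set of them.

The notion is due to Bowen, Grigorchuk and Kravchenko \cite{BGK}, who used it to produce invariant random subgroups of hyperbolic groups and mapping class groups. They found two opposite kinds of behaviour. A nonabelian free group has $2^{\aleph_0}$ non-atomic ergodic CRS's. The free abelian group $A$ of countably infinite rank has only countably many ergodic CRS's, namely the groups $mA\cap\Ker(h)$ with $h$ a Haar-random homomorphism to a finite abelian group. The case of vector spaces over a finite field had been treated by Gnedin and Olshanski \cite{GO}. Further CRS's of free groups were constructed in \cite{KQ,GH}, and Collins, Magee and Puder \cite{CMP} raised the parallel problem of understanding automorphism-invariant positive definite functions. To our knowledge, no classification was known for any nonabelian relatively free group of infinite rank.

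Throughout, $U$ is the free nilpotent group of class $c\ge1$ on generators $x_1,x_2,\dots$, and $U_n=\langle x_1,\dots,x_n\rangle$. Our first result is a measure rigidity theorem for the action of $\Aut(U)$ on $\Sub(U)$.

\begin{thm}\label{thm:rigid}
The set $\CRS^e(U)$ is countable, and it is closed in $\CRS(U)$. Every $\lambda\in\CRS^e(U)$ has the following properties.
\begin{itemize}
\item[a)] $\lambda$ is concentrated on a single $\Aut(U)$-orbit.
\item[b)] No other ergodic CRS has the same support. In particular, $\lambda$ is the only invariant probability measure on its orbit.
\item[c)] If $H$ has law $\lambda$, then for every $n$ the group $H\cap U_n$ takes finitely many values, each with rational probability.
\end{itemize}
\end{thm}

For a word $w$ in $n$ letters and a finite group $G$, let $P_w(G)$ be the proportion of $n$-tuples in $G$ on which $w$ vanishes.

\begin{cor}\label{cor:words}
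For every word $w$ and every $c$, the closure of the set
$$\{P_w(G):\ G\text{ is a finite nilpotent group of class at most }c\}$$
consists of rational numbers.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:words} from Theorem \ref{thm:rigid}]
Send the $x_i$ to independent uniform elements of $G$, and let $\lambda_G$ be the law of the kernel of the resulting map $U\to G$. It is a CRS, because $\Aut(U_N)$ permutes the finite set $\Hom(U_N,G)$ (see \S\ref{sec:dyn}). It is ergodic by the Hewitt--Savage zero-one law. Moreover $P_w(G)$ is the $\lambda_G$-measure of the clopen set $\{H:w\in H\}$. Every limit of measures $\lambda_G$ is ergodic, so it gives this set rational measure.
\end{proof}

For $w=[x,y]$, and with no assumption of nilpotence, the rationality of the limit points was conjectured by Joseph and proved by Eberhard \cite{Eb}.

Theorem \ref{thm:rigid} rests on a description of the ergodic CRS's, for which we need two definitions. Let $\Gamma=\bigcup_N\Aut(U_N)$, where $\Aut(U_N)$ fixes $x_i$ for $i>N$. Let $\pi_n:U\to U_n$ be the retraction that kills $x_i$ for $i>n$. The letter $I$ denotes augmentation ideals, and $\T=\mathbb R/\Z$.

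\begin{defn}
Let $P$ be an abelian group on which the monoid $\End(U)$ acts by endomorphisms. Suppose that the groups $P_n=\pi_nP$ are finitely generated and have union $P$. For $f\in P_n$ and $a\in U^n$, put $f(a)=\varphi f$, where $\varphi$ is any endomorphism with $\varphi(x_i)=a_i$ for $i\le n$. Extend $a\mapsto f(a)$ linearly to $\Z[U^n]$. We call $P$ a {\em polynomial module of degree at most $d$} if all these maps vanish on $I^{d+1}$. It is {\em locally finite} if every $P_n$ is finite.
\end{defn}

Examples are the tensor, symmetric and exterior powers of $A=U/[U,U]$, their reductions modulo $m$, and the rings $\Z[U]/I^{d+1}$. The group $\Aut(U)$ acts on the compact dual $\hat P=\Hom(P,\T)$ by $(\gamma\chi)(f)=\chi(\gamma^{-1}f)$.

\begin{defn}
A {\em tower of height $0$} is a point $X_0$. A {\em tower of height $i$} is a space
$$X_i=\{(v,\chi)\in X_{i-1}\times\hat P:\ \chi|_Q=\Psi(v)\},$$
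together with the following data: a tower $X_{i-1}$ of height $i-1$, a locally finite polynomial module $P$ of degree at most $i$, a submodule $Q\ge P_0$, and a continuous $\Gamma$-equivariant map $\Psi:X_{i-1}\to\hat Q$. The {\em Haar measure} of $X_i$ is the law of $(v,\chi)$, where $v$ is Haar-random in $X_{i-1}$ and $\chi$ is a Haar-random extension of $\Psi(v)$ to $P$.
\end{defn}

Thus a point $v$ of a tower $X$ is a finite sequence of characters. We write $v(n)$ for the sequence of their restrictions to the groups $P_n$, and $X(n)$ for the finite set of all $v(n)$.

\begin{thm}\label{thm:class}
A probability measure $\lambda$ on $\Sub(U)$ belongs to $\CRS^e(U)$ if and only if there are a tower $X$, an integer $n$ and a map $L:X(n)\to\Sub(U_n)$ such that $\lambda$ is the law of
$$H_L(v)=\big\langle\,\gamma\big(L((\gamma^{-1}v)(n))\big):\ \gamma\in\Gamma\,\big\rangle,$$
where $v\in X$ is Haar-random.
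\end{thm}

The group $H_L(v)$ is a random analogue of a verbal subgroup. There are finitely many finite lists of laws, and the values of $v$ on a tuple $\gamma(x_1,\dots,x_n)$ decide which list is imposed on that tuple. The deterministic counterparts are the theorems that characteristic subgroups of $U$ are verbal \cite{Co} and that nilpotent varieties are finitely based \cite{Ly}. Unlike the parameters in \cite{BGK}, the data $(X,n,L)$ are not unique. A complete invariant is provided by Theorem \ref{thm:rigid}(b).

Here are three towers. The space $\Hom(A,F)$ used in \cite{BGK}, with $F$ finite abelian, has height $1$. The alternating forms on $A/pA$ make a tower of height $2$, and for $c=2$ the kernel of a random form on $[U,U]=\Lambda^2A$ is a CRS. For $c\ge2$, the homomorphisms from $U$ to the Heisenberg group modulo $p$ also make a tower of height $2$. One first chooses the two linear coordinates $\chi_1,\chi_2$. The central coordinate is then a character $\chi$ of $\F_p[U]/I^3$ subject to $\chi(1)=0$ and $\chi((a-1)(b-1))=\chi_1(a)\chi_2(b)$.

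We deduce these results from their linear version. For $c=1$ it classifies the $GL_\infty(\Z)$-invariant random subgroups of $A^{\otimes d}$ and the invariant random tensors modulo $m$, with no restriction on $d$ or $m$.

\begin{thm}\label{thm:mod}
Let $P$ be a polynomial module. Let $Z=\Sub(P)$, or let $P$ be locally finite and $Z=\hat P$. Every ergodic $\Gamma$-invariant probability measure on $Z$ is the image of the Haar measure of a tower under a continuous equivariant map. There are countably many such measures. Each is concentrated on one $\Aut(U)$-orbit and is determined by its support.
\end{thm}

A {\em partial character} of $U$ is a function that is a unitary character on some subgroup and vanishes elsewhere.

\begin{thm}\label{thm:pd}
The convex set of $\Aut(U)$-invariant positive definite functions $\tau$ on $U$ with $\tau(1)=1$ has only countably many extreme points. Each has the form $\tau=\int_X\alpha_v\,dv$, where $X$ is a tower and $v\mapsto\alpha_v$ is a continuous equivariant family of partial characters of bounded finite order. In particular, its values lie in a cyclotomic field.
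\end{thm}

\begin{remark}
Every automorphism of $U$ lifts to the free group $F_\infty$ \cite{BM}. Hence Theorem \ref{thm:class} lists exactly the ergodic CRS's of $F_\infty$ that contain a term of the lower central series. We do not classify the others, and Theorem \ref{thm:rigid} fails for them. Countability already fails in a locally nilpotent variety, which can have $2^{\aleph_0}$ subvarieties \cite{VL}. Property (a) already fails for metabelian quotients. Indeed, let $H$ be the kernel of a Haar-random map $[F_\infty,F_\infty]\to\Z/p\Z$, as in \cite{BGK}. Then $H\cap F_2$ has non-atomic law, whereas along one orbit it takes only countably many values.
\end{remark}

\begin{remark}
Several ideas are borrowed. Lemma \ref{lem:gap} is a form of the self-correction argument of \cite{BLR}. The recovery of a biased polynomial from its derivatives, in Lemma \ref{lem:descent}, is due to Bogdanov and Viola \cite{BV}. It underlies the theorems relating bias to rank for polynomials over finite fields \cite{GT,KL,TZ}; see also \cite{ES} for multilinear maps of abelian groups and \cite{CGS} for affine-exchangeable measures. Lowering the degree by fixing finitely many generators is the method of Draisma \cite{Dr}. The parametrizations of closed sets of tensors in \cite{BDES,BDR} are the nearest relatives of Theorem \ref{thm:mod}. The main additional ingredients here are a Noetherian property for random subgroups (Proposition \ref{prop:noeth}) and the automatic continuity of equivariant maps on towers (Corollary \ref{cor:cont}). They allow us to work over $\Z$ and over nonabelian groups, without using any of the results cited in this remark.
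\end{remark}

{\bf Organization.} In \S\ref{sec:prelim} we collect facts about actions of $\Gamma$ and about polynomial modules. The Noetherian property is proved in \S\ref{sec:noeth}. In \S\ref{sec:towers} we study towers and prove Theorem \ref{thm:mod}. Theorems \ref{thm:rigid}, \ref{thm:class} and \ref{thm:pd} are proved in \S\ref{sec:nil}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamics}\label{sec:dyn}

A tuple $a\in U^n$ is {\em primitive} if $a=\gamma(x_1,\dots,x_n)$ for some $\gamma\in\Gamma$. This holds exactly when the image of $a$ is a basis of a direct summand of $A$, because an endomorphism of $U_N$ that is invertible on the abelianization is invertible. It follows that the countable group $\Gamma$ is dense in $\Aut(U)$ for pointwise convergence. The actions of $\Aut(U)$ on $\Sub(U)$, $\Sub(P)$ and $\hat P$ are continuous. So the two groups have the same invariant measures, closed invariant sets and continuous equivariant maps. In particular $\CRS^e(U)$ is the set of $\Gamma$-ergodic invariant measures.

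A {\em system} is a standard probability space with a measure-preserving action of $\Gamma$. We often use the following consequence of extremality: if an equivariant random variable has ergodic law, then it has the same law in almost every ergodic component of the system.

Let $\Gamma_n\le\Gamma$ be the pointwise stabilizer of $U_n$. If $\xi$ is a $\Gamma_n$-invariant function on a system and $a=\gamma(x_1,\dots,x_n)$, then $\xi^a=\xi\circ\gamma^{-1}$ depends only on $a$. Tuples are multiplied coordinatewise.

\begin{lem}\label{lem:indep}
Let $\xi,\eta$ be bounded $\Gamma_n$-invariant functions on an ergodic system, and let $(a,b)$ be a primitive $2n$-tuple. Then $\E[\xi^a\eta^b]=\E\xi\,\E\eta$.
\end{lem}

\begin{proof}
Let $b_j=(x_{jn+1},\dots,x_{jn+n})$. By invariance, $\E[\xi^a\eta^b]=\E[\xi\eta^{b_j}]$ for every $j\ge1$. Each element of $\Gamma$ fixes $b_j$ for large $j$. So every weak cluster point of $\eta^{b_j}$ in $L^2$ is invariant, and therefore equals $\E\eta$.
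\end{proof}

\begin{lem}\label{lem:major}
Let $\zeta,\omega$ be equivariant random variables on a system. Let $\zeta'$ be a copy of $\zeta$ that is conditionally independent of it given $\omega$. If $\PP(\zeta=\zeta')>1/2$, then on an invariant set of positive measure $\zeta$ is an equivariant measurable function of $\omega$.
\end{lem}

\begin{proof}
With positive probability, the conditional law of $\zeta$ given $\omega$ has an atom $\Theta(\omega)$ of mass greater than $1/2$. Such an atom is unique, so $\Theta$ is equivariant. Take the event that $\Theta(\omega)$ exists and equals $\zeta$.
\end{proof}

\subsection{Polynomial modules}

A module of degree at most $-1$ is zero. Submodules, quotients and finite direct sums of polynomial modules of degree at most $d$ have degree at most $d$. We write $\langle f\rangle$ for the submodule generated by $f$.

Let $f\in P_n$ and $a,y_0,\dots,y_d\in U^n$, and put $y_S=\prod_{i\in S}y_i$ in increasing order. If $P$ has degree at most $d$, then $f$ vanishes on $a(y_0-1)\cdots(y_d-1)$. That is,
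\begin{equation}\label{eq:cube}
f(a)=\sum_{\emptyset\ne S\subset\{0,\dots,d\}}(-1)^{|S|+1}f(ay_S).
\end{equation}
If the $y_i$ are disjoint tuples of generators that do not occur in $a$, then every tuple on the right is primitive.

\begin{lem}\label{lem:modules}
\begin{itemize}
\item[a)] A polynomial module $P$ of degree at most $d$ is generated as a group by $\Gamma P_d$. In particular, all its submodules are finitely generated.
\item[b)] There are countably many polynomial modules up to isomorphism.
\item[c)] A tensor product of polynomial modules is polynomial.
\item[d)] Let $P=\bigcup_n\pi_nP$ be an $\End(U)$-module. If a submodule $Q$ and the quotient $P/Q$ are polynomial, then so is $P$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $f\in P_n$ with $n>d$, and let $e_i=(1,\dots,x_i,\dots,1)$. The relation $f((e_1-1)\cdots(e_n-1))=0$ expresses $f$ through elements of $\Gamma P_{n-1}$. Now use induction on $n$.

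(b) Fix $d\ge1$. Let $T$ be the quotient of the module $\Z[U^d]$ by the submodule generated by all $f(b)$ with $f\in\Z[U_n^d]$ and $b\in I^{d+1}\subset\Z[U^n]$. Taking $f=(x_1,\dots,x_d)$ shows that $T_n$ is a quotient of the finitely generated group $\Z[U_n^d]/I^{d+1}$. So $T$ is polynomial. By (a), every module of degree at most $d$ is the quotient of some $T^s$ by a finitely generated submodule.

(c) The diagonal map $\Z[U^n]\to\Z[U^n]\otimes\Z[U^n]$ sends $I^k$ into $\sum_{i+j=k}I^i\otimes I^j$. So the degrees add.

(d) The groups $P_n$ are finitely generated. Let $d\ge0$ bound both degrees, let $f\in P_n$, and split $(x_1,\dots,x_{n(d+1)})$ into $n$-tuples $y_0,\dots,y_d$. The element $g=f((y_0-1)\cdots(y_d-1))$ lies in $Q$, and it is killed by substituting $1$ for any $y_j$. Let $e_j\in U^{n(d+1)}$ have $y_j$ in the $j$th block and $1$ elsewhere. Then $g=g((e_0-1)\cdots(e_d-1))=0$. Now substitute arbitrary tuples for the $y_j$.
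\end{proof}

Let $C_i$ be the $i$th term of the lower central series of $U$. The module $A$ has degree $1$, and $C_i/C_{i+1}$ is a quotient of $A^{\otimes i}$. So $\gr U=\bigoplus_iC_i/C_{i+1}$ is polynomial. Similarly, suppose that $\End(U)$ acts on a group $G=\bigcup_n\pi_nG$ whose abelianization is polynomial. Then $\Z[G]/I^D$ is polynomial for every $D$, since $I^j/I^{j+1}$ is a quotient of the $j$th tensor power of the abelianization.

\subsection{The shift}\label{sec:shift}

Fix $k$. Let $\sigma$ be the endomorphism $x_i\mapsto x_{i+k}$, and let $U'=\sigma U\cong U$. We let $\End(U')$ act on $U$ by fixing $x_1,\dots,x_k$, and we write $\Gamma'\le\Gamma$ for the resulting copy of $\Gamma$. Everything proved for $U$ and $\Gamma$ applies to $U'$ and $\Gamma'$.

A polynomial module $P$ of degree at most $d$ is also polynomial of degree at most $d$ over $U'$, with $n$th piece $P_{k+n}$. Let $\rho:U\to U'$ be the retraction that kills $x_1,\dots,x_k$. It commutes with $\End(U')$. So over $U'$ we have
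$$P=\rho P\oplus D_kP,\qquad D_kP=\Ker(\rho:P\to P),$$
and $\sigma$ identifies the $U$-module $P$ with the $U'$-module $\rho P$.

\begin{lem}\label{lem:shift}
The module $D_kP$ has degree at most $d-1$ over $U'$.
\end{lem}

\begin{proof}
Let $f\in P_{k+n}\cap D_kP$ and $e=(x_1,\dots,x_k,1,\dots,1)$. For $a\in(U')^n$ we have $f(1,a)=0$, and therefore $f(x_1,\dots,x_k,a)=f((e-1)(1,a))$. The linear extension of this function of $a$ vanishes on $I^d$.
\end{proof}

\section{Random subgroups of polynomial modules}\label{sec:noeth}

In this section $P$ is a polynomial module of degree at most $d$. A {\em random subgroup} is an equivariant measurable map from a system to $\Sub(P)$.

\begin{lem}\label{lem:gap}
For every random subgroup $K$ and every $f\in P$,
$$\PP(\langle f\rangle\not\le K)\le2^{d+1}\,\PP(f\notin K).$$
\end{lem}

\begin{proof}
By ergodic decomposition we may assume that the system is ergodic and that $q=\PP(f\notin K)<2^{-d-1}$. Let $f\in P_n$ and $a\in U^n$. We must show that $f(a)\in K$ almost surely.

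Choose disjoint $n$-tuples $y_{j,i}$ of generators not occurring in $a$, for $j\ge1$ and $0\le i\le d$. Fix $S\ne\emptyset$. By Lemma \ref{lem:indep}, the events $f(ay_{j,S})\notin K$ are pairwise independent as $j$ varies, and each has probability $q$. So their frequency tends to $q$ in $L^2$. The sum of these frequencies over all $S\neq\emptyset$ tends to a number less than $1$. Hence almost surely there is a $j$ such that $f(ay_{j,S})\in K$ for all $S\ne\emptyset$. Then $f(a)\in K$ by \eqref{eq:cube}.
\end{proof}

A random subgroup is usually infinitely generated. The next result shows that it nevertheless behaves like a finitely generated one.

\begin{prop}\label{prop:noeth}
Let $K,K_1,K_2,\dots$ be random subgroups on the same system. If $\PP(f\in K\setminus K_i)\to0$ for every $f\in P$, then $\PP(K\le K_i)\to1$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=-1$ being trivial. Replacing $K_i$ by $K\cap K_i$, we assume that $K_i\le K$. It suffices to prove the conclusion along a subsequence of any given subsequence. So we may assume that $\sum_i\PP(f\in K\setminus K_i)<\infty$ for every $f$. The hypothesis then holds in almost every ergodic component, and by bounded convergence we may assume that the system is ergodic.

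The elements $f$ with $\PP(f\in K)>0$ generate a submodule that contains $K$ almost surely. Replace $P$ by this submodule. By Lemma \ref{lem:modules}(a), it is generated by finitely many such elements $f_1,\dots,f_s\in P_n$. There is a $\delta>0$ such that $\PP(f_l\in K_i)\ge\delta$ for all $l$ and all large $i$.

Fix $t$, and use the shift with $k=tn$. Split $(x_1,\dots,x_k)$ into $n$-tuples $y_1,\dots,y_t$, and let $z=(x_{k+1},\dots,x_{k+n})$. For fixed $l$ and large $i$, the $t$ events $f_l(zy_j)\in K_i$ are pairwise independent by Lemma \ref{lem:indep}. By Chebyshev's inequality, the probability that none occurs is at most $1/(t\delta)$. If one occurs, then $f_l(z)=\rho f_l(zy_j)\in\rho K_i$. The elements $f_l(z)$ generate the $U'$-module $\rho P$, and $\rho K_i$ is $\Gamma'$-equivariant. So Lemma \ref{lem:gap} gives
$$\PP(\rho K_i\ne\rho P)\le\frac{2^{d+1}s}{t\delta}\qquad\text{for all large }i.$$
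By Lemma \ref{lem:shift} and the inductive hypothesis for $\Gamma'$, we also have $\PP(K\cap D_kP\le K_i)\to1$. If $\rho K_i=\rho P$ and $K\cap D_kP\le K_i$, then $K=K_i$. Hence $\limsup_i\PP(K\ne K_i)\le2^{d+1}s/(t\delta)$, and $t$ is arbitrary.
\end{proof}

\begin{cor}\label{cor:acc}
Suppose that the system is ergodic.
\begin{itemize}
\item[a)] If $K_1\le K_2\le\cdots$ are random subgroups with union $K$, then for some $i$ we have $K_i=K$ almost surely.
\item[b)] For every random subgroup $K$, the saturation $S=\{f:jf\in K\text{ for some }j\ge1\}$ is almost surely equal to a fixed submodule, and there is an $m\ge1$ such that $mS\le K$ almost surely.
\end{itemize}
\end{cor}

\begin{proof}
(a) The events $K_i=K$ are invariant, and their probabilities tend to $1$.

(b) Let $f\in P_n$ with $q=\PP(f\in S)>0$. Put $x=(x_1,\dots,x_n)$ and $y=(x_{n+1},\dots,x_{2n})$. Apply Poincar\'e recurrence to the automorphism $x\mapsto xy$. It shows that almost surely, if $f(x)\in S$, then $f(xy^t)\in S$ for infinitely many $t$. The function $t\mapsto f(xy^t)$ is a polynomial and $P/S$ is torsion-free, so then $f(xy)\in S$. But the events $f(x)\in S$ and $f(xy)\in S$ are independent, by Lemma \ref{lem:indep}. Thus $q=q^2$, so $q=1$, and $\langle f\rangle\le S$ almost surely by Lemma \ref{lem:gap}. This proves the first claim. For the second, apply (a) to the groups $\{f:i!\,f\in K\}$.
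\end{proof}

\section{Towers of random homomorphisms}\label{sec:towers}

We write $e(s)=\exp(2\pi is)$. The Haar measure of a tower is $\Gamma$-invariant, because $\Gamma$ acts by affine maps between the fibres at each level.

\subsection{The Haar measure of a tower}

\begin{lem}\label{lem:local}
Let $v$ be a Haar-random point of a tower $X$.
\begin{itemize}
\item[a)] Every $\Gamma_n$-invariant function in $L^2(X)$ agrees almost everywhere with a function of $v(n)$.
\item[b)] $v(n)$ is uniformly distributed on $X(n)$, and $X(0)$ is a point.
\end{itemize}
In particular, Haar measure is ergodic and has full support.
\end{lem}

\begin{proof}
We use induction on the height. Let $X$ be built over $Y$ from the data $(P,Q,\Psi)$, and put $M=P/Q$.

(a) Fourier expansion along the fibres gives $L^2(X)=\bigoplus_{r\in M}L_r$. Here $L_r$ consists of the functions $\xi(y)e(\chi(f))$, where $\xi\in L^2(Y)$ and $f\in P$ lifts $r$. The group $\Gamma$ permutes these spaces. So the component in $L_r$ of a $\Gamma_n$-invariant function vanishes unless the orbit $\Gamma_nr$ is finite.

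Suppose that this orbit is finite and that $r\in M_N$. Choose permutations $\gamma_j\in\Gamma_n$ that carry $x_{n+1},\dots,x_N$ to pairwise disjoint blocks. Then $\gamma_jr=\gamma_{j'}r$ for some $j\ne j'$. Killing the generators in block $j'$ gives $\gamma_jr=\pi_nr$, so $r\in M_n$. We may therefore take $f\in P_n$. Then $e(\chi(f))$ is $\Gamma_n$-invariant, hence so is its coefficient $\xi$, and the inductive hypothesis applies.

(b) For $f\in Q_n$, the function $\Psi(y)(f)$ is continuous and $\Gamma_n$-invariant. By induction it is a function of $y(n)$, almost everywhere and hence everywhere. Given $y$, the restriction $\chi|_{P_n}$ is uniform among the $|P_n/Q_n|$ extensions of $\Psi(y)|_{Q_n}$. For $n=0$ there is just one extension.
\end{proof}

Let $Z$ be either the dual of a locally finite polynomial module, or $\Sub(G)$ for a countable group $G=\bigcup_n\pi_nG$ on which $\End(U)$ acts. We say that a measure on $Z$ {\em comes from a tower} if it is the image of the Haar measure of a tower under a continuous equivariant map.

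\begin{cor}\label{cor:cont}
Every measurable equivariant map from a tower to $Z$ agrees almost everywhere with a continuous equivariant map. Its coordinates indexed by $P_n$, respectively by $\pi_nG$, are functions of $v(n)$. Moreover, there are only countably many towers.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:local}(a) to each coordinate. By full support, the resulting continuous map takes values in $Z$ and is equivariant everywhere. By Lemma \ref{lem:modules}(a), a continuous equivariant map $X\to\hat Q$, with $Q$ locally finite of degree at most $d$, is therefore determined by a map between the finite sets $X(d)$ and $\widehat{Q_d}$. The last claim follows from Lemma \ref{lem:modules}(b), by induction on the height.
\end{proof}

\begin{prop}\label{prop:orbit}
The Haar measure of a tower $X$ is concentrated on one $\Aut(U)$-orbit.
\end{prop}

\begin{proof}
Call $v$ {\em generic} if for all $\gamma\in\Gamma$, all $n\le N$, and all $s\in X(N)$ extending $(\gamma v)(n)$, there is a $\beta\in\Gamma_n$ with $(\beta\gamma v)(N)=s$. By Lemma \ref{lem:local}, $\Gamma_n$ acts ergodically on each fibre of $X\to X(n)$, and each $s$ has positive probability. So almost every point is generic.

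Let $v,v'$ be generic. We construct $\gamma_j,\gamma'_j\in\Gamma$ and increasing integers $n_j$ with
$$(\gamma_jv)(n_j)=(\gamma'_jv')(n_j),$$
starting from the identity and $n_0=0$. For even $j$, put $\gamma_{j+1}=\gamma_j$ and choose $n_{j+1}>n_j$ with $\gamma_jU_j\le U_{n_{j+1}}$. Genericity of $v'$ then supplies a suitable $\gamma'_{j+1}\in\Gamma_{n_j}\gamma'_j$. For odd $j$, exchange the roles of $v$ and $v'$. The isomorphisms
$$(\gamma'_j)^{-1}\gamma_j:\ \gamma_j^{-1}U_{n_j}\to(\gamma'_j)^{-1}U_{n_j}$$
extend one another, and their domains and ranges exhaust $U$. Their union is an automorphism that takes $v$ to $v'$.
\end{proof}

\subsection{Descent}

The main step towards Theorem \ref{thm:mod} is the following.

\begin{thm}\label{thm:dual}
Let $P$ be a locally finite polynomial module of degree at most $d$. Every ergodic invariant probability measure on $\hat P$ comes from a tower of height $d$.
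\end{thm}

If level $i$ of a tower is built from $(P,Q,\Psi)$, put $\kappa_i=|P_i/Q_i|$. Put $\kappa_i=1$ when $i$ exceeds the height. The sequence $(\kappa_i)$ is the {\em complexity} of the tower. We compare two complexities at the largest index where they differ. This is a well-ordering. By Lemma \ref{lem:modules}(a), enlarging $Q$ strictly decreases $\kappa_i$.

\begin{lem}\label{lem:descent}
Assume Theorem \ref{thm:dual} for all $d<h$. Let $X$ be a tower of height $h$, and let $\nu$ be an ergodic measure on $X$ other than Haar measure. Then there are a tower $X'$ of height $h$ and smaller complexity, a continuous equivariant map $X'\to X$, and an ergodic measure on $X'$ that maps to $\nu$.
\end{lem}

\begin{proof}
Let $i$ be the first level at which the projection $\nu_i$ of $\nu$ to $X_i$ is not Haar measure. Let $(P,Q,\Psi)$ be the data of this level, and let $(v,\chi)$ have law $\nu_i$. The functions $\xi(v)e(\chi(f))$, with $\xi$ locally constant and $f\in P$, span a dense subspace of $C(X_i)$. For $f\in Q$ they depend only on $v$, and for $f\notin Q$ their Haar integral is zero. So there are $n$, an element $f\in P_n\setminus Q$ and a function $\xi$ of $v(n)$ such that
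$$\eta=\xi(v)e(\chi(f))\quad\text{has mean}\quad b\ne0.$$
Put $Q'=Q+\langle f\rangle$. We show that $\chi|_{Q'}$ can be produced from data of lower degree.

{\em Step 1: approximate recovery.} Use the shift with $k=tn$, and let $y_1,\dots,y_t,z$ be as in the proof of Proposition \ref{prop:noeth}. Put $\omega=(v,\chi|_{D_kP})$. By \S\ref{sec:shift}, $\omega$ is a $\Gamma'$-equivariant random character of a locally finite $U'$-module of degree at most $i-1$. The elements $f(zy_j)-f(z)$ lie in $D_kP$. Hence
$$\frac1t\sum_{j=1}^t\xi^{zy_j}(v)\,e\big(\chi(f(zy_j)-f(z))\big)=e\big(-\chi(f(z))\big)\cdot\frac1t\sum_{j=1}^t\eta^{zy_j}$$
is a function of $\omega$. By Lemma \ref{lem:indep}, the last average is within $O(t^{-1/2})$ of $b$ in $L^2$. Also $\chi(f(z))$ lies in a finite subgroup of $\T$ that does not depend on $t$. So we can fix $t$ such that some function of $\omega$ equals $\chi(f(z))$ outside an event of probability less than $\varepsilon=2^{-i-4}$.

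{\em Step 2: choice of a component.} Let $r$ be the map that composes all the characters of a point with $\sigma$. On each $U_N$, the map $\sigma$ agrees with an element of $\Gamma$. So $r$ maps $X_i$ to itself and preserves $\nu_i$. It intertwines $\Gamma'$ with $\Gamma$. Since $\nu_i$ is ergodic, almost every $\Gamma'$-ergodic component $\theta$ of $\nu_i$ satisfies $r_*\theta=\nu_i$. Fix such a $\theta$ for which the exceptional event of Step 1 has probability less than $\varepsilon$.

{\em Step 3: exact recovery.} Work under $\theta$. Let $\chi'$ be a copy of $\chi$ that is conditionally independent of it given $\omega$. The group
$$K=\{g\in\rho P:\ \chi(g)=\chi'(g)\}$$
is $\Gamma'$-equivariant, and $\PP(f(z)\notin K)<2\varepsilon$. By Lemma \ref{lem:gap}, $K$ contains $\sigma\langle f\rangle$ with probability greater than $1/2$. By Lemma \ref{lem:major} and the ergodicity of $\theta$, the restriction of $\chi$ to $\sigma\langle f\rangle$ is almost surely a function of $\omega$. So are $r(v)$ and $(\chi\circ\sigma)|_Q=\Psi(r(v))$. Therefore $(r(v),(\chi\circ\sigma)|_{Q'})$ is an equivariant function of $\omega$. By Step 2, its law is the image $\bar\nu$ of $\nu$ in $X_{i-1}\times\widehat{Q'}$.

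{\em Step 4: the new tower.} Identify $\Gamma'$ with $\Gamma$. The law of $\omega$ under $\theta$ is ergodic, so by assumption it comes from a tower $Y$ of height $i-1$. By Step 3 and Corollary \ref{cor:cont}, there is a continuous equivariant map
$$(\Phi,\Psi'):Y\to X_{i-1}\times\widehat{Q'}$$
that takes Haar measure to $\bar\nu$. By full support, $\Psi'(y)|_Q=\Psi(\Phi(y))$ for every $y$.

Build level $i$ of $X'$ over $Y$ from $(P,Q',\Psi')$. It maps to $X_i$ by $(y,\chi)\mapsto(\Phi(y),\chi)$. Pull back the higher levels of $X$ along this map. The complexity is unchanged above level $i$ and smaller at level $i$. The space $X'$ is the fibre product of $Y$ and $X$ over $X_{i-1}\times\widehat{Q'}$. So it carries the relatively independent joining over $\bar\nu$ of the Haar measure of $Y$ with $\nu$. Almost every ergodic component of this joining maps to $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
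We use induction on $d$. Since $\Gamma$ acts trivially on $P_0$, the restriction $\chi|_{P_0}$ is almost surely constant. This settles the case $d=0$, where $P=P_0$. In general it shows that the measure lives on a tower of height $d$ whose lower levels are trivial and whose top level is built from $P$ and $Q=P_0$. Apply Lemma \ref{lem:descent} as long as the measure is not Haar measure. The complexity decreases at each step, so the process stops.
\end{proof}

Lemma \ref{lem:descent} is now available for every height.

\begin{prop}\label{prop:support}
Suppose that $\Sigma\subset Z$ is the image of a tower under a continuous equivariant map. Then at most one ergodic measure has support $\Sigma$.
\end{prop}

\begin{proof}
Among the continuous equivariant surjections $\Phi:X\to\Sigma$ from towers, choose one for which $X$ has least complexity. Let $\lambda$ be ergodic with support $\Sigma$.

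The probability measures on $X$ that map to $\lambda$ form a nonempty compact convex $\Gamma$-invariant set. The group $\Aut(U_N)$ acts on the finite sets $X(n)$ for $n\ge N$, so it acts on $X$ through a relatively compact group. By averaging, it fixes a point of this convex set. By compactness, so does $\Gamma$. Passing to an ergodic component, we obtain an ergodic measure $\nu$ on $X$ with $\Phi_*\nu=\lambda$.

Suppose that $\nu$ is not Haar measure. Lemma \ref{lem:descent} gives a tower of smaller complexity that maps into $\Sigma$ and carries a lift of $\lambda$. Its image is compact and has full $\lambda$-measure, so it equals $\Sigma$. This contradicts the choice of $X$. Hence $\lambda$ is the image under $\Phi$ of Haar measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
For $Z=\hat P$ the first assertion is Theorem \ref{thm:dual}. So let $K\le P$ be a random subgroup with ergodic law $\lambda$. By Corollary \ref{cor:acc}(b) we may replace $P$ by $S/mS$, and so assume that $P$ is locally finite.

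Given $K$, let $\chi_1,\chi_2,\dots$ be independent Haar-random elements of the annihilator of $K$ in $\hat P$. Put $\omega_r=(\chi_1,\dots,\chi_r)$. Given $K$ and all the $\chi_j$, sample subgroups $K_r$ independently, with $K_r$ drawn from the conditional law of $K$ given $\omega_r$. The joint law of all these variables is $\Gamma$-invariant. Since $(K_r,\omega_r)$ has the same law as $(K,\omega_r)$,
$$\PP(f\in K\setminus K_r)\le\PP\big(f\notin K_r\text{ and }\chi_1(f)=\dots=\chi_r(f)=0\big)\le2^{-r}.$$
By Proposition \ref{prop:noeth}, $\PP(K\le K_r)\to1$. The law of the pair $(K,K_r)$ is symmetric, so $\PP(K=K_r)>1/2$ for some $r$. By Lemma \ref{lem:major}, there is an ergodic component in which $K$ has law $\lambda$ and is an equivariant function of $\omega_r\in\widehat{P^r}$. By Theorem \ref{thm:dual} and Corollary \ref{cor:cont}, $\lambda$ comes from a tower.

The assertions about orbits and supports follow from Propositions \ref{prop:orbit} and \ref{prop:support}. Countability for $Z=\hat P$ follows from the proof of Corollary \ref{cor:cont}. For $Z=\Sub(P)$, Corollary \ref{cor:acc}(a) gives an $n$ such that $K$ is almost surely generated by the groups $K\cap\gamma P_n$, $\gamma\in\Gamma$. So $\lambda$ is determined by a tower $X$ and a map from $X(n)$ to the countable set $\Sub(P_n)$.
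\end{proof}

\section{Characteristic random subgroups of nilpotent groups}\label{sec:nil}

To pass from modules to groups we need three lemmas. For $H\le U$, let $\sqrt H$ be the set of elements with a positive power in $H$; it is a subgroup because $U$ is nilpotent. Let
$$\gr H=\bigoplus_i(H\cap C_i)C_{i+1}/C_{i+1}\le\gr U.$$
We write $J^m$ for the subgroup generated by the $m$th powers in a group $J$.

By Magnus' theorem, $U$ embeds in the ring $R=\Z[U]/I^{c+1}$, whose additive group is torsion-free. Put $\ell(u)=c!\log u\in R$. The Mal'cev correspondence \cite[Chapter 6]{Se} says that $u\in\sqrt H$ if and only if $\ell(u)$ lies in the rational span of $\ell(H)$.

\begin{lem}\label{lem:isol}
Let $H$ be an ergodic CRS of $U$. Then $\sqrt H$ is almost surely equal to a fixed fully invariant subgroup $J$, and there is an $m\ge1$ such that $J^m\le H$ almost surely.
\end{lem}

\begin{proof}
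Apply Corollary \ref{cor:acc}(b) to the additive subgroup of $R$ generated by $\ell(H)$. Its saturation is a fixed submodule $S$. Hence $\sqrt H=\ell^{-1}(S)$ is a fixed fully invariant subgroup $J$.

The saturation of $\gr H$ in the polynomial module $\gr J$ is all of $\gr J$. So $m_0\gr J\le\gr H$ almost surely, for some $m_0\ge1$. Put $J_i=J\cap C_i$. Then $HJ_{i+1}$ is normal in $HJ_i$, with quotient $J_i/(H\cap J_i)J_{i+1}$ of exponent dividing $m_0$. Since $HJ_1=J$ and $HJ_{c+1}=H$, we can take $m=m_0^c$.
\end{proof}

We recall Jennings' theorem \cite{Je}; see also \cite[Chapters 3 and 11]{Pa}. Let $G$ be a finite $p$-group, let $I\subset\F_p[G]$ be the augmentation ideal, and put $G_{(i)}=G\cap(1+I^i)$. The group $G_{(i)}$ is generated by the $p^k$th powers of elements of the $j$th lower central term, for $jp^k\ge i$. Let $g_1,\dots,g_s$ be listed by increasing weight, where the elements of weight $i$ lie in $G_{(i)}$ and give a basis of $G_{(i)}/G_{(i+1)}$. Then the monomials $\prod_j(g_j-1)^{e_j}$ with $0\le e_j<p$ and total weight at least $i$ form a basis of $I^i$.

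\begin{lem}\label{lem:jennings}
Let $G$ be a $p$-group of class at most $c$ and exponent at most $m$, let $H\le G$, and let $D>cm$. If $u\in G$ lies in $\F_p[H]+I^D$, then $u\in H$.
\end{lem}

\begin{proof}
The hypothesis involves finitely many elements, so we may assume that $G$ is finite. Note that $G_{(D)}=1$. Choose the $g_j$ so that for each $i$ they include elements of $H$ giving a basis of $(H\cap G_{(i)})G_{(i+1)}/G_{(i+1)}$. Call these elements {\em special}. There are $|H|$ monomials in the special elements, so they form a basis of $\F_p[H]$.

Suppose that $u\notin H$. Replace $u$ by an element of $Hu$ that lies in $G_{(i)}$ with $i$ as large as possible; then $i<D$. We have $u-1\equiv\sum_je_j(g_j-1)$ modulo $I^{i+1}$, where the sum is over the $g_j$ of weight $i$. By the maximality of $i$, some non-special $g_j$ has $e_j\ne0$. But the monomial $g_j-1$ has coefficient zero in every element of $\F_p[H]+I^D$, a contradiction.
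\end{proof}

\begin{lem}\label{lem:finexp}
Let $J\le U$ be fully invariant, and let $G=J/J^m\times\Z/m\Z$, with $\End(U)$ acting trivially on the second factor. Every ergodic $\Gamma$-invariant probability measure on $\Sub(G)$ comes from a tower.
\end{lem}

\begin{proof}
The abelianization of $J/J^m$ is filtered by quotients of submodules of $\gr U$, so it is polynomial. Let $G_p$, for $p\mid m$, be the Sylow subgroups of $G$. Then $P=\bigoplus_p\F_p[G_p]/I^{cm+1}$ is a polynomial module. A subgroup $H\le G$ is the product of the groups $H\cap G_p$. Let $K\le P$ be the direct sum of the images of the rings $\F_p[H\cap G_p]$. Then $K$ is an equivariant measurable function of $H$. By Lemma \ref{lem:jennings}, $H$ is an equivariant measurable function of $K$. Now apply Theorem \ref{thm:mod} and Corollary \ref{cor:cont}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The map $v\mapsto H_L(v)$ is measurable and equivariant. So its law is ergodic, by Lemma \ref{lem:local}.

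Conversely, let $\lambda\in\CRS^e(U)$. By Lemmas \ref{lem:isol} and \ref{lem:finexp}, it is the law of a continuous equivariant map $v\mapsto H(v)$ on a tower $X$. Let $H^{[n]}$ be generated by the groups $H\cap\gamma U_n$, $\gamma\in\Gamma$. The groups $\gr H^{[n]}$ increase to $\gr H$. By Corollary \ref{cor:acc}(a), there is an $n$ such that $\gr H^{[n]}=\gr H$ almost surely. Since $H^{[n]}\le H$ and $U$ is nilpotent, this gives $H^{[n]}=H$. By Corollary \ref{cor:cont}, $H(v)\cap U_n=L(v(n))$ for some map $L$. By equivariance, $H^{[n]}(v)=H_L(v)$.
\end{proof}

\subsection{Orbits and topology}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
There are countably many towers, and $\Sub(U_n)$ is countable because all subgroups of $U_n$ are finitely generated. So $\CRS^e(U)$ is countable, by Theorem \ref{thm:class}.

We have seen that every $\lambda\in\CRS^e(U)$ comes from a tower. Hence (a) follows from Proposition \ref{prop:orbit}, and (c) follows from Corollary \ref{cor:cont} and Lemma \ref{lem:local}(b). The first part of (b) is Proposition \ref{prop:support}. If an invariant measure is concentrated on an orbit, then almost every ergodic component has the closure of that orbit as its support. This gives the second part.

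It remains to prove that $\CRS^e(U)$ is closed. Let $\lambda$ be a limit of ergodic CRS's. Let $\xi$ be a real locally constant function of $H\cap U_n$, and let $b=(x_{n+1},\dots,x_{2n})$. The identity $\E[\xi\xi^b]=(\E\xi)^2$ of Lemma \ref{lem:indep} passes to the limit, so it holds for $\lambda$. Any real invariant function $\zeta\in L^2(\lambda)$ is a limit of such functions $\xi$, and $\|\xi^b-\zeta\|_2=\|\xi-\zeta\|_2$. Hence $\E\zeta^2=(\E\zeta)^2$, and $\zeta$ is constant.
\end{proof}

\subsection{Positive definite functions}

A {\em trace} on a group is a normalized conjugation-invariant positive definite function. On a countable group, every trace is the barycenter of a unique probability measure on the extreme traces. We use Howe's theorem \cite{Ho} (see also \cite{LV}): an extreme trace $\varphi$ of $U_N$ vanishes on every element whose conjugacy class in $U_N/\Ker\varphi$ is infinite, where $\Ker\varphi=\varphi^{-1}(1)$.

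We also use the following result of Leibman \cite{Le}. In a nilpotent group, every finite product $g(t)$ of constant sequences and sequences $u^t$ is {\em polynomial}. This means that some iterate of the operator $(\Delta g)(t)=g(t)^{-1}g(t+1)$ makes it trivial. By induction on the number of iterates, a polynomial sequence in a finite group is periodic.

Let $\mathcal M$ be the space of partial characters of $U$. It is compact under pointwise convergence, and its elements are positive definite.

\begin{lem}\label{lem:bary}
Every normalized $\Aut(U)$-invariant positive definite function $\tau$ is the barycenter of a $\Gamma$-invariant probability measure on $\mathcal M$.
\end{lem}

\begin{proof}
Let $\varphi$ be an extreme trace of $U_N$. Let $C/\Ker\varphi$ be the group of elements of $U_N/\Ker\varphi$ with finite conjugacy class. This group is finitely generated, so its centralizer has finite index. By Howe's theorem $\varphi$ vanishes outside $C$, so $\varphi|_C$ is extreme among the $U_N$-invariant traces of $C$. It is therefore the average of the normalized characters in one finite orbit of finite-dimensional irreducible representations of $C/\Ker\varphi$. These representations are monomial, since $C$ is nilpotent.

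Thus $\varphi$ is the average of the finite conjugacy class of a partial character $\alpha$ that is trivial on $\Ker\varphi$ and whose support has finite index in $C$. The choices of $\alpha$ with least index form a finite set. Indeed, there are finitely many possible supports, and by Frobenius reciprocity $\alpha$ occurs in the restriction of one of the representations above.

Decompose $\tau|_{U_N}$ into extreme traces $\varphi$, and choose $\alpha$ uniformly from this finite set. By uniqueness of the decomposition, we obtain an $\Aut(U_N)$-invariant measure on $\mathcal M$ whose barycenter agrees with $\tau$ on $U_N$. Take a cluster point as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pd}]
Let $\tau$ be extreme. By Lemma \ref{lem:bary} and ergodic decomposition, $\tau=\E\alpha$ for a random partial character $\alpha$ with ergodic law. Its support $H$ and its kernel $K$ are ergodic CRS's. By Lemma \ref{lem:isol}, the groups $J_H=\sqrt H$ and $J=\sqrt K$ are fixed and fully invariant, and there is an $m$ with $J_H^m\le H$ and $J^m\le K$.

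We claim that $\tau(w)=0$ for $w\in U_n\setminus J$. We may assume that $w\in J_H$. Put $x=(x_1,\dots,x_n)$, $y=(x_{n+1},\dots,x_{2n})$ and $w_t=w(xy^t)$. All $w_t$ lie in the $\Gamma$-orbit of $w$. So it suffices to show that the sequence $\alpha(w_t)$ almost surely has Ces\`aro mean zero.

The sequence $w_t$ is polynomial and lies in $J_H\cap U_{2n}$. So it is periodic modulo $J_H^m$, and $\{t:w_t\in H\}$ is a finite disjoint union of progressions $t_0+q\Z$. Along each of them, $w_t$ gives a polynomial sequence in the abelian group $H/K$, which $\alpha$ embeds in the circle. Suppose that all nonconstant coefficients of this polynomial, in the binomial basis, are torsion. Then $w_{t_0}^{-1}w_t\in J$ for infinitely many $t$. Since $\ell(w_{t_0}^{-1}w_t)$ is a polynomial in $t$, the Mal'cev correspondence shows that this holds for all $t$. So $w_0^{-1}w_1\in J$. Substituting $x=1$ gives $w(y)\in J$, a contradiction. Hence some nonconstant coefficient has infinite order, and the claim follows from Weyl's equidistribution theorem.

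By the claim, we may replace $\alpha$ by $\alpha\cdot1_J$ without changing $\tau$. Then the nonzero values of $\alpha$ are $m$th roots of unity, and its graph is a subgroup of $J/J^m\times\Z/m\Z$. By Lemma \ref{lem:finexp}, $\tau=\int_X\alpha_v\,dv$ for a tower $X$. The restriction of $\alpha_v$ to $U_n$ is a function of $v(n)$, so $\tau$ takes values in $\Q(e(1/m))$. As in the proof of Theorem \ref{thm:class}, for some $n$ the support of $\alpha_v$ is almost surely generated by its intersections with the groups $\gamma U_n$. So $\tau$ is determined by $X$ and a map from $X(n)$ to the countable set of partial characters of $U_n$ of finite order. Hence there are only countably many extreme points.
\end{proof}

\end{document}
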